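# Tight Bounds for Dynamic Data Race Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** One run of a concurrent program can reveal a data race that did not occur in it, if the run can be rescheduled so that every read keeps its write. For a trace with $n$ events and $k$ threads, Mathur, Pavlogiannis and Viswanathan showed how to decide in $O(k\cdot n^{2k-2})$ time whether a given pair of events is such a race, and proved the problem W[1]-hard. We determine its exponent for combinatorial algorithms, and to within two for all algorithms. Let $k\ge 3$ be fixed.

First, we decide a given pair in $O(n^{2k-3})$ time, and list all races in $O(n^{2k-1})$ time. Both exponents are optimal for combinatorial algorithms under the Combinatorial Clique conjecture. Second, no algorithm decides a given pair in $O(n^{2k-5-\epsilon})$ time, unless exhaustive search can be beaten for the satisfiability of branching programs. Third, under the same assumption, the known $O(n^k)$ bound for verifying sequential consistency with a reads-from map is optimal. Finally, race prediction parameterized by $k$ is XNLP-complete, and hence W[$s$]-hard for every $s$.

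## 1 Introduction

Two accesses to a shared variable form a data race if one of them is a write and a program can reach a state in which both are about to execute. Whether a test run reaches such a state depends on the scheduler. Predictive analyses therefore record one trace and reason about its *correct reorderings*. In these, each thread executes a prefix of its recorded events, locks are respected, and each read observes the same write as before.

Mathur, Pavlogiannis and Viswanathan [15] initiated the complexity-theoretic study of this problem. Their algorithm enumerates up to $n^{k-2}$ candidates for the set of events in the reordering. For each candidate it runs a consistency check in $O(k\cdot n^k)$ time. Their lower bounds are W[1]-hardness and a conditional quadratic bound for two threads. To our knowledge, the upper bound has not been improved, and no matching lower bound is known for any $k\ge3$. In particular, it has been open whether either of the two factors is necessary.

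We show that the consistency check is optimal, and that the enumeration can be shortened by a factor of $n$ but essentially no further. The exponent of race prediction is thus about twice that of consistency checking.

**Contributions.** The table lists exponents of $n$ for fixed $k\ge3$. The lower bounds are conditional, and Section 2.3 gives the formal statements.

| Problem | Upper bound in [15] | New upper bound | Lower bound, combinatorial | Lower bound, all algorithms |
|---|---|---|---|---|
| Is a given pair a race? | $2k-2$ | $2k-3$ | $2k-3$ | $\max(k,2k-5)$ |
| Is any pair a race? | $2k$ | $2k-1$ | $2k-1$ | $\max(k,2k-4)$ |
| Reads-from consistency | $k$ | – | $k$ | $k$ |

We also strengthen W[1]-hardness to XNLP-completeness. We do not close the remaining constant gaps for non-combinatorial algorithms.

*Technical contributions.*

1. We show that one coordinate of the candidate set need not be enumerated, as it can be optimized by a bottleneck-path computation.
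2. We show that $k$ threads can simulate a nondeterministic straight-line program with $k$ registers of about $\log n$ bits each. No additional thread is needed for control.
3. We show that a thread can store a second number, namely the point at which it will have to stop. Other threads lower this number by overwriting values that the thread would read later. This is the source of the factor two in the exponent.

**Related Work.** Later work on the complexity of races has concentrated on restricted notions. Sync-preserving races are tractable, while allowing one reversal of critical sections is already W[1]-hard [16]. Kulkarni, Mathur and Pavlogiannis [12] prove fine-grained bounds for happens-before, sync-preserving and lock-based races. Their cubic lower bound uses an unbounded number of threads. Verifying sequential consistency with a reads-from map is NP-complete [11] and polynomial for fixed $k$ [3, 5, 15]. Shi et al. [19] study its analogue for channels. Ang and Mathur [4] prove a lower bound whose exponent is the degree of concurrency, but for monitoring a regular specification.

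The $n^{\Omega(k)}$ bound noted in [15] assumes the Exponential Time Hypothesis. Refutations of that hypothesis, and hence of its strong form, were announced in October 2026 (see [10, 17]). We use neither.

We build on several existing ideas:

- Schedules of lock programs are classically viewed as monotone paths in a grid [14].
- Selecting a gadget by letting one sequence advance while another waits appears in Bringmann's lower bound for the Fréchet distance [7].
- Our clique reduction groups vertices as in [1], and covers a cycle by overlapping windows as in [13].
- Branching programs were introduced as a source of fine-grained hardness in [2].
- Our accumulator in Section 5.2 is in the spirit of catalytic computation [9].
- From [15] we take the use of an open critical section to force an ordering, and of guard locks to suppress unwanted races.

The proofs of the lemmas appear in the appendix.

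## 2 Preliminaries

### 2.1 Model

We use the model of [15], and write $[k]=\{1,\dots,k\}$.

**Traces.** An *event* belongs to one of the threads $p_1,\dots,p_k$. It is a read $\mathsf r(u)$ or write $\mathsf w(u)$ of a variable $u$, or an acquire $\mathsf{acq}(\ell)$ or release $\mathsf{rel}(\ell)$ of a lock $\ell$. A *trace* is a sequence of events in which a lock is acquired only when no thread holds it, a lock is released only by the thread holding it, and every read is preceded by a write to its variable. Critical sections need not be nested. For a read $r$ of a trace $t$, let $\mathrm{RF}_t(r)$ be the last write to its variable before $r$.

**Predictable races.** A trace $t^*$ is a *correct reordering* of $t$ if each thread executes in $t^*$ a prefix of its events in $t$, and $\mathrm{RF}_{t^*}(r)=\mathrm{RF}_t(r)$ for every read $r$ of $t^*$. The first event of a thread that is missing from $t^*$ is *enabled* in $t^*$. Two accesses to one variable *conflict* if at least one is a write. They form a *predictable race* if both are enabled in some correct reordering, called a *witness*.

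### 2.2 Problem Statement

The input is a trace $t$ with $n$ events and $k$ threads. *Fixed-pair prediction* asks whether two given events form a predictable race. *Any-pair prediction* asks whether some two events do. In the consistency problem *VSC-rm* [11], we are given $k$ sequences of reads and writes and a map from reads to writes. We ask whether some interleaving has this map as its reads-from function.

**Hardness assumptions.** Our lower bounds are explicit reductions from two problems. The first is clique detection. As usual, "combinatorial" informally excludes fast matrix multiplication and similar algebraic methods.

**Conjecture 1 (Combinatorial Clique [1, 8]).** *For all $K\ge3$ and $\epsilon>0$, no combinatorial algorithm detects a $K$-clique in an $N$-vertex graph in $O(N^{K-\epsilon})$ time.*

The second problem is $\mathrm{BP}_K$. Its input consists of $K$ lists of $N$ vectors in $\{0,1\}^D$ and a nondeterministic branching program. The program is a directed graph with at most $D$ edges, a source and a target. An edge may carry a condition that prescribes one bit of the vector chosen from one list. The task is to choose a vector from each list so that all conditions on some source–target path hold.

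**Conjecture 2 (Branching Programs, cf. [2]).** *For all $K\ge2$ and $\epsilon>0$, no algorithm solves $\mathrm{BP}_K$ in $O(N^{K-\epsilon}\cdot D^{O(1)})$ time.*

Orthogonal Vectors with $K$ lists is a special case of $\mathrm{BP}_K$, so the $K$-Orthogonal Vectors conjecture implies Conjecture 2. Moreover, suppose Conjecture 2 fails. Splitting $\nu$ variables into $K$ groups then decides the satisfiability of branching programs of size $D$ in $2^{(1-\delta)\nu}D^{O(1)}$ time, for some $\delta>0$. This includes De Morgan formulas of arbitrary depth. We know of no such algorithm.

### 2.3 Summary of Main Results

We begin with the algorithm, which is a plain dynamic program.

**Theorem 1.** *For $k\ge3$, fixed-pair prediction can be solved in $O(k^3\cdot n^{2k-3})$ time, and all predictable races can be listed in $O(k^3\cdot n^{2k-1})$ time.*

Both exponents are optimal among combinatorial algorithms.

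**Theorem 2.** *Fix $k\ge3$ and $\epsilon>0$. Under Conjecture 1, no combinatorial algorithm solves fixed-pair prediction on $k$ threads in $O(n^{2k-3-\epsilon})$ time, or any-pair prediction in $O(n^{2k-1-\epsilon})$ time.*

Other algorithms can save at most a constant in the exponent.

**Theorem 3.** *Fix $k\ge5$ and $\epsilon>0$. Under Conjecture 2, no algorithm solves fixed-pair prediction on $k$ threads in $O(n^{2k-5-\epsilon})$ time, or any-pair prediction in $O(n^{2k-4-\epsilon})$ time.*

The next theorem shows that the two $O(n^k)$ bounds of [15] are optimal. One is for consistency. The other is for fixed-pair prediction with constant lock-nesting depth and lock-dependence factor, and both of these parameters are at most the number of acquire events.

**Theorem 4.** *Fix $k\ge3$ and $\epsilon>0$. Under Conjecture 2, none of VSC-rm, fixed-pair prediction and any-pair prediction on $k$ threads can be solved in $O(n^{k-\epsilon})$ time. For fixed-pair prediction, this holds even on traces with only $2k$ acquire events.*

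In particular, the cubic fixed-pair algorithm for three threads is optimal among all algorithms.

Finally, XNLP is the class of parameterized problems solvable nondeterministically in $f(k)n^{O(1)}$ time and $f(k)\log n$ space simultaneously. An XNLP-hard problem is W[$s$]-hard for every $s$ [6].

**Theorem 5.** *Both prediction problems are XNLP-complete parameterized by $k$.*

## 3 Upper Bound

A write may destroy a value that a pending read needs, provided that this read is never executed. Whether a write is allowed therefore depends on where the threads will stop.

**Horizons.** Let $p_i$ have $n_i\ge1$ events, and let $\Gamma=\prod_i\{0,\dots,n_i\}$. Then $|\Gamma|\le n^k$. We identify $y\in\Gamma$ with the set consisting of the first $y_i$ events of each $p_i$. A *step* $y\to y'$ adds the next event $e$ of one thread. Given a *horizon* $x\in\Gamma$, the step is *$x$-legal* if $y'\le x$ and the following hold.

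1. If $e$ is an acquire, no thread holds its lock in $y$.
2. If $e$ is a read, then $\mathrm{RF}_t(e)\in y$.
3. If $e$ is a write, no read $r\in x\setminus y$ of the same variable has $\mathrm{RF}_t(r)\in y$.

**Lemma 1.** *Every path of $x$-legal steps from $0$ spells a correct reordering. Every correct reordering with event set $x$ is such a path.*

**Limits.** Consider a step from $y$ that adds a write $e$. Let $r$ be the first read of $p_j$ outside $y$ that accesses the variable of $e$ and has $\mathrm{RF}_t(r)\in y$. The *limit* $c_j$ of the step is the number of events of $p_j$ before $r$. If there is no such read, or the step does not add a write, let $c_j=n_j$. A step is then $x$-legal iff it satisfies conditions 1 and 2 and $y'\le x\le c$.

*Proof of Theorem 1.* Fix $x_1,\dots,x_{k-1}$. Call a step *usable* if it satisfies conditions 1 and 2, and $y'_j\le x_j\le c_j$ for all $j<k$. A path of usable steps from $0$ to $y$ is $x$-legal exactly when $x_k\ge y_k$ and $x_k$ is at most every limit $c_k$ on the path.

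This is a bottleneck-path problem [18]. Define
$$h(0)=n_k,\qquad h(y')=\max_{\text{usable } y\to y'}\min\big(h(y),c_k\big),$$
where an empty maximum is $-\infty$. Then $y$ is reached by an $x$-legal path for some $x_k$ iff $h(y)\ge y_k$.

To evaluate steps quickly, we build a table indexed by a variable $u$ and two pairs $(j,y_j)$ and $(l,y_l)$. It stores the first read of $u$ in $p_j$ after position $y_j$ whose write is among the first $y_l$ events of $p_l$. The table has $O(n^3)$ entries, and each takes constant time when they are filled by decreasing $y_j$. A table of size $O(n^2)$ records which locks each thread holds at each position. A step can now be evaluated in $O(k^2)$ time, so computing $h$ takes $O(k^3n^k)$ time.

For a fixed pair, we may assume $e_1\in p_1$ and $e_2\in p_2$. Let $x_1$ and $x_2$ count the events that precede them in their threads. We try the at most $n^{k-3}$ choices of $x_3,\dots,x_{k-1}$, and accept if some $y$ has $y_1=x_1$, $y_2=x_2$ and $h(y)\ge y_k$.

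To list all races, we try the at most $n^{k-1}$ choices of $x_1,\dots,x_{k-1}$. At every $y$ with $h(y)\ge y_k$, we record the conflicting pairs among the next events of the threads. Both procedures are correct by Lemma 1. ∎

## 4 Register Scripts

All our lower bounds go through one intermediate model. We first define it, and then translate it to traces in two steps.

### 4.1 Scripts

A *script* is a sequence of $T$ instructions on $k\ge3$ registers. The *content* of a register consists of a *value* in a range $[0,M)$ and a *tag* in a range $[0,Q)$. The register is *blank* if $M=Q=1$, as it is initially. There are four instructions.

1. $\mathsf{guess}(i,M)$ gives register $i$ an arbitrary value in $[0,M)$ and resets its tag range to $Q=1$. To *blank* register $i$ is to execute $\mathsf{guess}(i,1)$.
2. $\mathsf{tag}(i,Q)$ gives register $i$ an arbitrary tag in $[0,Q)$ and keeps its value.
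3. $\mathsf{test}(P_1,\dots,P_k)$ passes if, for some $i$, the content of register $i$ lies in the set $P_i$.
4. $\mathsf{cap}(j)$ records the value of a register called its *holder*. The holder is register 1, and register 2 is called the *sweeper*. For $j=2$ these roles are exchanged.

We require that the sweeper is blank at every $\mathsf{cap}(j)$. We also require that the instruction is followed at some point by a guess of its holder and, later still, by a guess of register $j$.

A *run* is a choice of all guessed values and tags. The script *accepts* if some run passes all tests and ends with the value of each register $j$ at most every value recorded by a $\mathsf{cap}(j)$. The *width* $W$ of the script is the largest product $MQ$ that occurs.

**Lemma 2.** *From a script one can construct a trace with $k$ threads and $O(k^2T^2W)$ events that has a predictable race iff the script accepts. If registers 1 and 2 end blank, only one designated pair can be a race. For fixed $k$, the construction takes $O(T^2W)$ time.*

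**Derived instructions.** A test is a clause, so consecutive tests express a conjunction of clauses. We use this in two ways.

*Equations.* Consider an integer linear equation in the register values, whose two sides always differ by at most $B$. It holds iff it holds modulo each of the first $\lceil\log_2(B+1)\rceil$ primes. For each such prime and each violating tuple of residues, we test that some register has a different residue. For fixed $k$ this takes $\operatorname{polylog}B$ tests. A guess followed by an equation lets us copy or add values. In particular, $k-1$ or fewer values can be rearranged among the registers at will.

*Adjacency.* Suppose two registers index vertex sets $U$ and $U'$ of a loopless $N$-vertex graph. For each vertex $u$, we test that $u\notin U$ or $u$ is adjacent to all of $U'$. These $N$ tests pass iff $U$ and $U'$ are disjoint and completely joined.

### 4.2 From Scripts to Walks

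Thread $p_i$ will represent the content of register $i$ by its position. The threads normally advance in lockstep. At a guess, all but one of them wait while that one skips ahead to a new value.

**Positions.** The $a$-th instruction has *time* $5a$, and we let $L=5T+4$. The guess and tag times of register $i$ cut $[0,L]$ into closed *intervals*. Its guess times alone cut $[0,L]$ into closed *segments*. The sequence of positions of $p_i$ is built as follows.

1. For each interval $[\sigma,\sigma']$ and each content possible during it, a *strip* is a sequence of positions with *labels* $\sigma,\sigma+1,\dots,\sigma'$. All of them carry this content.
2. For each segment and each value $v$, the *block* of $v$ concatenates, interval by interval, all strips of the segment that have value $v$.
3. The segments appear in order. The last one lists its blocks by increasing value, and all others by decreasing value.

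The first position of a block is *opening*. A position of $p_i$ is *failing* if its label is $\tau+1$, where $\tau$ is the time of a test, and its content is not in the set $P_i$ of that test. Each thread has $O(TW)$ positions.

**Compatibility.** A position of $p_i$ *frees* a position $\pi$ of $p_j$ if its label is a guess time of register $j$. It also frees $\pi$ if its label is a tag time of register $j$ and $\pi$ is not opening. Two positions of different threads are *compatible* if at least one of the following holds.

- **(C1)** One frees the other.
- **(C2)** Their labels differ by at most 1, and they are not a failing position of some $p_i$ together with a position of $p_{i-1}$ that has a smaller label. Here $p_0=p_k$.

The exception in (C2) turns a violated test into a cyclic wait.

**Walks.** A *configuration* consists of pairwise compatible positions, one per thread. A *walk* is a sequence of configurations that starts at the first positions, advances one thread by one position in each step, and ends with both $p_1$ and $p_2$ at label $L$.

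A walk *follows* a run if it contains configurations $C_0,\dots,C_T$, in this order, such that all labels in $C_a$ equal $5a+3$ and the contents in $C_a$ are those of the run after $a$ instructions.

**Lemma 3.** *Every walk follows a run that passes all tests.*

**Lemma 4.** *Every run that passes all tests is followed by a walk that ends in the strips of $C_T$, with all labels equal to $L$.*

### 4.3 From Walks to Traces

**Locksets.** The *type* of a position is its label, together with whether it is opening and whether it is failing. Compatibility depends only on the two threads and the two types.

For $i<j$ and each type $\theta$, we introduce a *position lock* $\ell_{i,j,\theta}$. It belongs to the *lockset* of the positions of $p_i$ of type $\theta$, and to the lockset of the positions of $p_j$ that are incompatible with them. Thus positions of different threads are compatible iff their locksets are disjoint. Each lockset has size $O(kT)$.

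**Payloads.** Some positions carry accesses, which we call their *payload*. For each instruction $c=\mathsf{cap}(j)$ and each value $v$ in the range of its holder, we use a fresh variable $u_{c,v}$.

1. The holder writes $u_{c,v}$ at the opening position of block $v$, in the segment containing the time of $c$.
2. The sweeper writes $u_{c,v}$ at its position labelled with the time of $c$. This position is unique because the sweeper is blank.
3. Thread $p_j$ reads $u_{c,v}$ at the opening position of block $v+1$ of its last segment, if this block exists.

In addition, every position of $p_1$ or $p_2$ with label $L$ carries a write to a variable $z$.

**The trace.** Let $\mathit{init}_i$ acquire the first lockset of $p_i$, and let $\mathit{fin}_i$ release its last lockset. The sequence $\mathit{body}_i$ starts with the payload of the first position. Then, for each subsequent position $\pi$, it does the following.

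1. It acquires the locks of $\pi$ that it does not yet hold.
2. It writes a thread-private variable. We call this write a *mark*.
3. It releases the position locks outside the lockset of $\pi$.
4. It executes the payload of $\pi$.

The number of marks executed defines the *current position* of a thread. Throughout its body, a thread holds the lockset of its current position.

Let $g$ be a fresh lock, and let $\mathsf{cs}(g)$ abbreviate $\mathsf{acq}(g),\mathsf{rel}(g)$. The threads are
$$
\begin{aligned}
t_1&=\mathit{init}_1,\ \mathsf{acq}(g),\ \mathsf w(s),\ \mathit{body}_1,\ \mathit{fin}_1,\ \mathsf{rel}(g),\\
t_2&=\mathit{init}_2,\ \mathsf{cs}(g),\ \mathsf r(s_3),\dots,\mathsf r(s_k),\ \mathsf r(s),\ \mathit{body}_2,\ \mathit{fin}_2,\\
t_j&=\mathit{init}_j,\ \mathsf{cs}(g),\ \mathsf w(s_j),\ \mathsf r(s),\ \mathit{body}_j,\ \mathsf{cs}(g),\ \mathit{fin}_j\qquad(j\ge3).
\end{aligned}
$$
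We enclose every access, except the writes to $z$, in its own critical section on one further lock $g_0$. The trace of Lemma 2 is the serial composition
$$t=t_1\circ t_3\circ\dots\circ t_k\circ t_2 .$$

*Correctness.* In a witness, $p_1$ never releases $g$, and this forces the bodies to execute a walk. If the holder of a cap $c$ is in block $v$, the sweeper overwrites the holder's write to $u_{c,v}$. Thread $p_j$ can then never pass the read in block $v+1$, so its final value is at most $v$. Appendix B gives the full proof.

## 5 Lower Bounds

We now write scripts for each of Theorems 2–5. Throughout, we may assume $\epsilon<1$.

### 5.1 Combinatorial Algorithms

The registers can hold $k$ parts of a clique at once, and the caps let us return to $m$ further parts.

*Proof of Theorem 2.* Let $m=k-3$ for fixed-pair prediction and $m=k-1$ for any-pair prediction. Let $\kappa=k+m$, and fix an integer $q>2\kappa/\epsilon$. We reduce from detecting a $\kappa q$-clique in an $N$-vertex graph.

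Number the $q$-cliques of the graph by $0,\dots,M-1$, where we may assume $1\le M\le N^q$. We must decide whether there are $x_1,\dots,x_m,y_1,\dots,y_k\in[0,M)$ that pairwise pass the adjacency tests. Let $j_a=k-m+a$ for $0\le a\le m$. The script has four stages.

1. *Store.* Guess $x_1,\dots,x_m$ and test them pairwise for adjacency. For each $a\in[m]$, rearrange the values so that $x_a$ is in the holder and the sweeper is blank, and execute $\mathsf{cap}(j_a)$. Next, guess $x_0\in[0,mM]$ in a spare register and test
$$x_0+x_1+\dots+x_m=mM.\tag{1}$$
Discard $x_1$, rearrange, and execute $\mathsf{cap}(j_0)$ with $x_0$ in the holder. Recover $x_1$ by guessing it and testing (1) again. Discard $x_0$, and move each $x_a$ to register $a+1$. Every rearrangement involves only $m\le k-1$ values.
2. *Slide forward.* For $i=1,\dots,k$, guess $y_i$ into register $i$. Test it for adjacency with $y_1,\dots,y_{i-1}$ and with all $x_a$ for $a\ge i$. These values are still in the registers.
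3. *Wrap around.* For $a=1,\dots,m$, guess $x'_a\in[0,M)$ into register $a$. Test it for adjacency with $y_{a+1},\dots,y_k$.
4. *Verify.* For $a=m,\dots,1$, copy $x'_a$ to register $j_a$. Guess $x'_0\in[0,mM]$ into register $j_0$, and test (1) for the primed values. Blank all registers below $j_0$.

If $m=0$, we only run stage 2 and then blank the registers. Stages 2 and 4 each guess every register, so the requirements on caps are met. For fixed-pair prediction, registers 1 and 2 end blank.

*Correctness.* In an accepting run, the caps give $x'_a\le x_a$ for $0\le a\le m$. Both tuples satisfy (1), so $x'_a=x_a$ for all $a$. Hence the pair $(x_a,y_i)$ is tested in stage 2 if $a\ge i$, and in stage 3 if $a<i$. All other pairs are tested in stages 1 and 2, so the graph has a $\kappa q$-clique. Conversely, such a clique gives an accepting run with $x'_a=x_a$.

*Complexity.* We have $T=O(N)$ and $W=O(N^q)$, so Lemma 2 yields a trace of length $n=O(N^{q+2})$. The reduction is combinatorial. An $O(n^{\kappa-\epsilon})$ algorithm would therefore detect $\kappa q$-cliques in $O(N^{(q+2)(\kappa-\epsilon)})$ time. This exponent is less than $\kappa q$ by the choice of $q$. ∎

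### 5.2 Arbitrary Algorithms

A branching program may query all of its input many times, so the stored values must be reloaded repeatedly. A cap only guarantees that a reloaded value is not too small. We exclude values that are too large by summing all loads. To save a register, the sum is accumulated on top of a value that is itself part of the solution.

**Simulating a branching program.** After adding an unconditioned loop at the target, we may look for a source–target path, possibly with repeated edges, of length exactly $D$. We keep the last two edges of the path in the tags of two registers.

To *take a step*, we tag one of these registers, alternately, with a new edge. For each node $u$, we test that the previous edge does not end in $u$ or the new edge starts in $u$. We also test that the first edge starts in the source and that the last edge ends in the target.

Suppose the value of some register selects a vector from a list. To *check* this list, we go through the edges $e$ that have a condition on it. For each, we test that the current edge is not $e$ or the selected vector meets the condition. Taking a step and checking a list each cost $O(D)$ instructions.

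*Proof of Theorem 3.* For fixed-pair prediction, let $m=k-3$ and $(j_0,\dots,j_m)=(3,\dots,k)$. For any-pair prediction, let $m=k-2$ and $(j_0,\dots,j_m)=(1,3,\dots,k)$. Let $\kappa=k+m-2$, and fix an integer $q>4\kappa/\epsilon$. We reduce from $\mathrm{BP}_{\kappa q}$.

Split the lists into $\kappa$ groups of $q$ lists, named $X_1,\dots,X_m$, $Y_4,\dots,Y_k$ and $B$. By Bertrand's postulate there are primes $N<\mu_1<\dots<\mu_q\le2^qN$. Let $M$ be their product. An integer $v$ *selects*, from the $l$-th list of a group, the vector with index $(v\bmod\mu_l)\bmod N$. By the Chinese remainder theorem, every choice of vectors in a group is selected by some $v\in[0,M)$.

The script has $R=D\mu_q$ *rounds*, divided into $D$ *epochs* of $\mu_q$ consecutive rounds. The path is kept in the tags of registers 4 and 5.

1. Guess $y_i\in[0,M)$ into register $i$ for $4\le i\le k$. Guess $b_0\in[0,M)$ into register 3, copy it to register 1, and execute $\mathsf{cap}(j_0)$.
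2. For each round $c=1,\dots,R$, do the following.
   - If the round begins an epoch, take a step and check the lists of each $Y_i$ against $y_i$.
   - For $a=1,\dots,m$, guess $v_{c,a}\in[0,M)$ into register 1, blank register 2, and execute $\mathsf{cap}(j_a)$. Check the lists of $X_a$ against $v_{c,a}$. Add $v_{c,a}$ to register 3, using register 2 as scratch.
   - Let $b_c$ be the resulting value of register 3. For each $l$ with $\mu_l\mid c$, check the $l$-th list of $B$ against $b_c$.
3. Blank register 1 and copy $b_R$ to register 2. Guess $x_a\in[0,M)$ into register $j_a$ for $0\le a\le m$, and test
$$b_R=x_0+R\cdot(x_1+\dots+x_m).\tag{2}$$
Blank all registers other than $j_0,\dots,j_m$.

The last item ensures that the requirements on caps are met.

*Correctness.* In an accepting run, the caps give $b_0\ge x_0$ and $v_{c,a}\ge x_a$. Since $b_R=b_0+\sum_{c,a}v_{c,a}$, equation (2) forces all these inequalities to be equalities. Hence
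$$b_c=b_0+c\cdot(x_1+\dots+x_m),$$
and so $b_c\equiv b_0\pmod{\mu_l}$ whenever $\mu_l\mid c$.

Every epoch contains a multiple of every $\mu_l$. Each edge of the path is therefore checked against all the vectors selected by $x_1,\dots,x_m$, $y_4,\dots,y_k$ and $b_0$, and these vectors solve the instance. Conversely, a solution gives an accepting run with $x_0=b_0$ and $v_{c,a}=x_a$.

*Complexity.* We have $T=ND^2\operatorname{polylog}(ND)$ and $W=O(RM)=O(N^{q+1}D)$. Lemma 2 gives $n=O(N^{q+4}D^6)$. An $O(n^{\kappa-\epsilon})$ algorithm would solve $\mathrm{BP}_{\kappa q}$ in $N^{(q+4)(\kappa-\epsilon)}D^{O(1)}$ time. The exponent of $N$ is less than $\kappa q$ by the choice of $q$. ∎

### 5.3 Consistency and Traces with Few Locks

*Proof of Theorem 4.* Given an instance of $\mathrm{BP}_k$, the script guesses into register $i$ an index into the $i$-th list. It takes $D$ steps, using the tags of registers 1 and 2, and checks all lists after each step. Finally, it blanks all registers.

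This script has no caps, and it accepts iff the instance has a solution. It has $T=O(D^2)$ and $W=O(ND)$. Lemma 2 gives a trace of length $O(ND^5)$, which proves the bound for both prediction problems. The two remaining claims use variants of the same length.

*Removing the position locks.* Take the sequences $\mathit{init}_i$, $\mathit{body}_i$ and $\mathit{fin}_i$, without the lock $g_0$ and without the writes to $z$. Replace each acquire of a lock by a write to a variable of the same name. Replace the matching release by a read that must observe this write. In an interleaving of all these events, the reads observe the required writes iff no two former critical sections on the same lock overlap.

Call such an interleaving *staged* if all $\mathit{init}_i$ precede all bodies and all bodies precede all $\mathit{fin}_i$. A staged interleaving with the required reads yields a walk. Conversely, the walk of Lemma 4 ends in the last positions, as all registers end blank, so it yields such an interleaving. By Lemmas 3 and 4, one exists iff the script accepts. It remains to enforce staging.

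*VSC-rm.* Let thread $i$ be
$$\mathit{init}_i,\ \mathsf w(a_i),\ \mathsf r(a_1),\dots,\mathsf r(a_k),\ \mathit{body}_i,\ \mathsf w(b_i),\ \mathsf r(b_1),\dots,\mathsf r(b_k),\ \mathit{fin}_i .$$
Each new variable is written once. The new events force staging, and they can be inserted into any staged interleaving.

*Prediction with $2k$ acquires.* Let $e_1$ and $e_2$ be writes to $z$, and define
$$
\begin{aligned}
t_1&=\mathit{init}_1,\ \mathsf{acq}(g),\ \mathsf w(s),\ \mathit{body}_1,\ \mathsf{acq}(g'),\ \mathsf w(s'),\ \mathit{fin}_1,\ e_1,\ \mathsf{rel}(g'),\ \mathsf{rel}(g),\\
t_j&=\mathit{init}_j,\ \mathsf{cs}(g),\ \mathsf r(s),\ \mathit{body}_j,\ \mathsf{cs}(g'),\ \mathsf r(s'),\ \mathit{fin}_j\qquad(j\ge2).
\end{aligned}
$$
Append $\mathsf w(d_j)$ to $t_j$ for each $j\ge3$, and append $\mathsf r(d_3),\dots,\mathsf r(d_k),e_2$ to $t_2$. The serial composition $t_1\circ t_3\circ\dots\circ t_k\circ t_2$ is a trace with $2k$ acquires, in which all reads observe the required writes.

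A witness for $(e_1,e_2)$ contains every event except $e_1$, $e_2$ and the two releases of $p_1$. The other critical sections on $g$ and $g'$ must therefore precede the respective acquires of $p_1$. Together with the reads of $s$ and $s'$, this forces staging. Conversely, a staged interleaving with the required reads extends to a witness. ∎

### 5.4 Parameterized Complexity

*Proof of Theorem 5.* For membership, guess a horizon $x$ and then an $x$-legal path, one step at a time. Only $x$ and the current point $y$ are stored, using $O(k\log n)$ bits. Legality, and the final check for a race, can be decided by scanning the trace. Lemma 1 gives correctness.

For hardness, we use Chained Multicolored Clique, which is XNLP-complete under parameterized logspace reductions [6]. Its input is a graph whose vertices are partitioned into a sequence of layers and coloured with $c$ colours, where $c$ is the parameter. The task is to choose one vertex of each colour in each layer, so that the vertices chosen in any two consecutive layers form a clique. We may assume that every colour occurs in every layer.

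We use $2c+1$ registers. Layer by layer, the script guesses the chosen vertices into registers $1,\dots,c$ for odd layers, and into registers $c+1,\dots,2c$ for even layers. It tests adjacency within the current layer and with the previous layer. At the end it blanks all registers.

The script has polynomial length and width. Both it and the trace of Lemma 2 can be written out with a constant number of counters, so the reduction runs in logarithmic space. ∎

## 6 Conclusion

Under the stated conjectures, checking the consistency of $k$ threads has exponent $k$. Predicting a given race has exponent $2k-3$ for combinatorial algorithms, and finding any race has exponent $2k-1$. The additional cost comes from deciding where the threads stop.

We have not shown that $2k-3$ is optimal for all algorithms when $k\ge4$. The exponent lies between $\max(k,2k-5)$ and $2k-3$. For any-pair prediction it lies between $\max(k,2k-4)$ and $2k-1$, for all $k\ge3$. The traces behind Theorems 2 and 3 also use critical sections that are not nested, and we leave open whether nested ones suffice.

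## References

1. A. Abboud, A. Backurs, V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. *SIAM J. Comput.* 47(6), 2018.
2. A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams. Simulating branching programs with edit distance and friends. *STOC* 2016.
3. P. A. Abdulla, M. F. Atig, B. Jonsson, M. Lång, T. P. Ngo, K. Sagonas. Optimal stateless model checking for reads-from equivalence under sequential consistency. *OOPSLA* 2019.
4. Z. Ang, U. Mathur. Predictive monitoring against pattern regular languages. *POPL* 2024.
5. R. Biswas, C. Enea. On the complexity of checking transactional consistency. *OOPSLA* 2019.
6. H. L. Bodlaender, C. Groenland, J. Nederlof, C. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. *FOCS* 2021. arXiv:2105.14882.
7. K. Bringmann. Why walking the dog takes time: Fréchet distance has no strongly subquadratic algorithms unless SETH fails. *FOCS* 2014.
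8. K. Bringmann, E. Gorbachev. Separations between submodular-like graph widths. arXiv:2611.17307, 2026.
9. H. Buhrman, R. Cleve, M. Koucký, B. Loff, F. Speelman. Computing with a full memory: catalytic space. *STOC* 2014.
10. N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.
11. P. B. Gibbons, E. Korach. Testing shared memories. *SIAM J. Comput.* 26(4), 1997.
12. R. Kulkarni, U. Mathur, A. Pavlogiannis. Dynamic data-race detection through the fine-grained lens. *CONCUR* 2021.
13. A. Lincoln, V. Vassilevska Williams, R. Williams. Tight hardness for shortest cycles and paths in sparse graphs. *SODA* 2018.
14. W. Lipski, C. H. Papadimitriou. A fast algorithm for testing for safety and detecting deadlocks in locked transaction systems. *J. Algorithms* 2(3), 1981.
15. U. Mathur, A. Pavlogiannis, M. Viswanathan. The complexity of dynamic data race prediction. *LICS* 2020.
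16. U. Mathur, A. Pavlogiannis, M. Viswanathan. Optimal prediction of synchronization-preserving races. *POPL* 2021.
17. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
18. M. Pollack. The maximum capacity through a network. *Operations Research* 8(5), 1960.
19. Z. Shi, L. Møldrup, U. Mathur, A. Pavlogiannis. The complexity of testing message-passing concurrency. *POPL* 2026.

## A Details of Section 3

*Proof of Lemma 1.* An $x$-legal path executes a prefix of each thread, and it respects locks by condition 1. Let $r$ be a read on the path, so that $r\in x$. By condition 2, $\mathrm{RF}_t(r)$ precedes $r$. A write to the same variable between the two would violate condition 3. Hence the path is a correct reordering.

Conversely, a correct reordering with event set $x$ satisfies conditions 1 and 2. If a write $e$ violated condition 3 because of a read $r$, then $e$ would lie between $\mathrm{RF}_t(r)$ and $r$ in the reordering. This is impossible. ∎

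## B Details of Section 4

We first show that threads with no guess or tag nearby must stay together.

**Lemma 5.** *Let $S$ consist of all threads, or of all but one. Let $\lambda<\lambda'\le L$ be such that $[\lambda,\lambda']$ contains no guess or tag time of a thread in $S$. Suppose that at some point of a walk, all threads of $S$ have labels in $[\lambda,\lambda'-1]$. Then some later step brings a thread of $S$ to label $\lambda'$. Just before the first such step, all threads of $S$ have label $\lambda'-1$, and none has changed its strip.*

*Proof.* No strip of a thread in $S$ ends at a label in $[\lambda,\lambda'-1]$. From such a label, a step therefore stays in the strip and raises the label by one. The set $S$ contains $p_1$ or $p_2$, which ends at label $L$, so some thread of $S$ reaches $\lambda'$.

Consider the first step at which this happens. All labels of $S$ lie in $[\lambda,\lambda']$, so no thread of $S$ frees another. By (C2), the other threads of $S$ have label at least $\lambda'-1$, and hence exactly $\lambda'-1$. ∎

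*Proof of Lemma 3.* Applying Lemma 5 to all threads and $[0,4]$ gives $C_0$. Suppose that $C_{a-1}$ has been found and let $\tau=5a$, so that all its labels equal $\tau-2$.

*Instruction $a$ is a test or a cap.* Applying Lemma 5 to all threads and $[\tau-2,\tau+4]$ gives $C_a$, with unchanged contents. For a test, also apply the lemma to $[\tau-2,\tau+1]$. When the first thread $p_i$ moves to label $\tau+1$, thread $p_{i-1}$ has label $\tau$. Neither frees the other, so by (C2) the new position of $p_i$ is not failing. Its content lies in $P_i$, and the test passes.

*Instruction $a$ is a guess or tag of register $i$.* Let $S$ consist of the other threads. Applying Lemma 5 to $S$ and $[\tau-2,\tau+3]$ gives a configuration in which they all have label $\tau+2$, in unchanged strips.

In this configuration no thread frees $p_i$. Also, $p_i$ frees at most one thread, because a label is the time of at most one instruction. Since $|S|\ge2$, condition (C2) holds between $p_i$ and some thread of $S$. Hence $p_i$ has a label in $[\tau+1,\tau+3]$.

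Applying Lemma 5 to all threads and $[\tau+1,\tau+4]$ now gives $C_a$. The label $\tau+3$ occurs only in the interval of $p_i$ that contains it, so the content of $p_i$ lies in the new ranges.

For a tag, we must also show that $p_i$ keeps its value. To change blocks, it would have to step onto an opening position while the threads of $S$ have labels in $[\tau-2,\tau+2]$. The label of that position is a guess time of register $i$, so its distance from $\tau$ is at least 5, and (C2) fails. The position frees no other thread. It is not freed either, because it is opening and the only instruction time in $[\tau-2,\tau+2]$ is a tag time. Thus $p_i$ stays in its block. ∎

*Proof of Lemma 4.* For $\lambda=0,\dots,L-1$, we move all threads from label $\lambda$ to label $\lambda+1$, keeping the contents prescribed by the run.

Suppose $\lambda$ is a guess or tag time of register $i$. We first advance $p_i$ alone to the beginning of the strip of its new content. For a tag, this stays within one block and visits no opening position. In both cases, the other threads free every position that $p_i$ visits, and they are mutually compatible because their labels are equal.

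Then each thread advances once. All labels lie in $\{\lambda,\lambda+1\}$, so any order satisfies (C2), unless $\lambda$ is the time of a test. In that case, choose a register $i$ whose content lies in $P_i$, and move the threads in the cyclic order $p_i,p_{i+1},\dots,p_{i-1}$. The new position of $p_i$ is not failing. Every other thread moves after its cyclic predecessor, so (C2) holds throughout. ∎

*Proof of Lemma 2.* Each $t_i$ releases all of its locks, and each read in $t$ has an earlier write, so $t$ is a trace. There are $O(kTW)$ positions, each contributing $O(kT)$ lock events, and there are $O(TW)$ payload accesses. This gives the size and time bounds.

In $t$, every read of a variable $u_{c,v}$ observes the holder's write. Indeed, let $c=\mathsf{cap}(j)$. The holder's segment is not its last, so the write precedes the read if both belong to one thread. For $j\ne2$, the holder $p_1$ runs first and the sweeper $p_2$ runs last. For $j=2$, the sweeper $p_1$ runs first, and both the holder's write and the read belong to $p_2$.

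Two accesses guarded by $g_0$ cannot be enabled together. A race must therefore consist of a write to $z$ in $p_1$ and one in $p_2$. If registers 1 and 2 end blank, there is exactly one such pair.

*($\Rightarrow$)* Let $t^*$ be a witness of a race. Then $p_1$ and $p_2$ end inside their bodies, at label $L$. Since $p_2$ has read $s_3,\dots,s_k$, every $p_j$ with $j\ge2$ has executed its first critical section on $g$. Thread $p_1$ never releases $g$ in $t^*$, so these critical sections precede its acquire.

Hence, when $\mathsf w(s)$ is executed, all $\mathit{init}_i$ are complete and no body has begun. Afterwards, no thread $p_j$ with $j\ge3$ can pass its second acquire of $g$. From $\mathsf w(s)$ onwards, every thread thus holds the lockset of its current position, and the marks of $t^*$ define a walk. By Lemma 3, this walk follows a run that passes all tests.

Let instruction $a$ be $c=\mathsf{cap}(j)$, and let it record the value $v$. At $C_{a-1}$, the holder is in block $v$, beyond its opening position, so it has already written $u_{c,v}$. The sweeper writes $u_{c,v}$ between $C_{a-1}$ and $C_a$. At $C_a$, thread $p_j$ has not entered its last segment, because register $j$ is guessed later.

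If the final value of register $j$ exceeded $v$, then $p_j$ would read $u_{c,v}$ between $C_a$ and $C_T$. This read would observe the sweeper's write, contradicting the correctness of $t^*$. Hence the script accepts.

*($\Leftarrow$)* Take an accepting run and the walk of Lemma 4. First execute all $\mathit{init}_i$. Their locksets are disjoint, since all labels are 0. Next execute the remaining events before the bodies, ordering the critical sections on $g$ and the accesses to $s_3,\dots,s_k$ before the acquire of $p_1$, and the reads of $s$ last.

Then execute the bodies along the walk, one position at a time, omitting the last write to $z$ of each of $p_1$ and $p_2$. Each move is possible, because the other threads hold only the position locks of their current positions, and these positions are compatible with the new one. The two omitted writes are enabled at the end.

It remains to check the reads of the variables $u_{c,v'}$. Let $c=\mathsf{cap}(j)$ be instruction $a$, and let it record $v$. Thread $p_j$ stops in a block of value at most $v$, so it reads $u_{c,v'}$ only for $v'<v$.

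At $C_a$, the sweeper has written $u_{c,v'}$. The holder has not, since it is in block $v$ and its blocks are listed by decreasing value. Let $a'>a$ be the next guess of the holder. At $C_{a'}$, the holder has left its segment, so it has written $u_{c,v'}$. Register $j$ is guessed after instruction $a'$, so its read comes after $C_{a'}$.

The read therefore observes the holder's write, as it does in $t$. We have constructed a correct reordering that witnesses a race. ∎
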